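\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\begin{document}
\begin{frontmatter}

\title{The dimension of the fractal apparent horizon from the thermal history of the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fractal apparent horizon changes both the Friedmann equation and the dilution of matter, through a single dimension $D$. Late-time data were reported to favour $D=2$, and the best recent constraint, obtained with a rescaled redshift, is $D-3=6^{+9}_{-4.5}\times10^{-4}$. We show that, with the ordinary redshift, the fractal continuity equation turns black-body radiation into grey-body radiation and lowers its entropy for every $D\neq3$. We also prove that Compton scattering cannot remove the distortion. The COBE/FIRAS spectrum then gives $|D-3|<1.3\times10^{-5}$ at 95\% confidence, for any grid size between the Planck length and the Hubble radius. The fractal change in the age of the Universe is consequently at most $3\times10^{5}$ yr. The rescaled redshift is the only power law that avoids the distortion. For that version, with its Planck-sized grid, primordial helium gives $D-3<3.8\times10^{-4}$ at 95\% confidence, four times below the upper end of the previous 68\% interval.
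\end{abstract}
\end{frontmatter}

\section{Introduction}

The equations of gravity can be read as thermodynamic relations on a horizon \cite{Jacobson}. In cosmology, the first law on the apparent horizon reproduces the Friedmann equations \cite{CaiKim}, so that every proposed change in horizon entropy defines a cosmological model that can be tested.

Fractional quantum gravity supplies one such proposal. It gives a horizon a fractal dimension $d$ and an entropy that grows as the power $d/2$ of the ordinary area \cite{BH}. \c{C}oker et al.\ \cite{Coker} applied this entropy to cosmology with ordinary matter conservation. Da Silva J\'unior et al.\ \cite{Junior} also rescaled the volume, which changes the continuity equation. Jalalzadeh et al.\ \cite{JJSM} derived the resulting fractal $\Lambda$CDM model from the first law, in terms of the spatial dimension $D=3d/2$. From supernovae and $H(z)$ data they found $D=2.00^{+0.67}_{-0.61}$ and an age of 13.91 Gyr.

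The strongest constraint known to us is due to Jalalzadeh, Moradpour and Jalalzadeh \cite{JMJ}. Adding growth data, DESI DR2 and distance priors from the cosmic microwave background (CMB), they obtained $d=2.0004^{+0.0006}_{-0.0003}$ at 68\% confidence, with the prior $d\geq2$. Their model has a Planck-sized grid and the redshift law $1+z=a^{-D/3}$, whereas Ref.~\cite{JJSM} has a free grid size and $1+z=1/a$. Neither work uses the frequency spectrum of the CMB, and Ref.~\cite{JMJ} evaluates nucleosynthesis on the unmodified background.

Both probes have a long history in other settings. Photon creation distorts the CMB \cite{Freese} unless it is adiabatic \cite{Lima} and, as Chluba showed \cite{Chluba14}, specially tuned in frequency; see Ref.~\cite{Izaurieta} for a recent discussion. Ellis et al.\ \cite{Ellis} showed that a violation of distance duality makes the CMB grey, and limited the greyness acquired after last scattering to about $10^{-4}$. Their argument is the closest precedent for ours. The spectrum has also been used to constrain a fractal density of states \cite{Caruso} and a multifractional dispersion relation \cite{Araujo}, which are different from the effect studied here. The sensitivity of nucleosynthesis to a Planck-normalised power-law entropy was exploited for Barrow entropy in Ref.~\cite{Barrow}.

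Our aim is to improve the determination of $D$ for both versions of the model. The main difficulty with the spectrum is that the fractal term acts at all epochs, including those in which Compton scattering reshapes the distortion. We handle those epochs with an operator inequality. No sampling or numerical evolution is used, and every number follows from the formulas and published data quoted below.

The article is organised as follows. In Section \ref{sec2}, we recall the fractal equations and derive their consequences for the spectrum and entropy of free radiation. Section \ref{sec3} treats Compton scattering, helium production and the age of the Universe. We compare with the data in Section \ref{sec4}, and conclude in Section \ref{sec5}. We set $\hbar=c=k_B=1$.

\section{Fractal Friedmann equations and free radiation}\label{sec2}

Consider a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe with scale factor $a$, equal to one today, and curvature constant $k$. Its apparent horizon has radius $\tilde r_A=(H^2+k/a^2)^{-1/2}$. With $s=D/3$ and grid size $L$, the model \cite{Junior,JJSM} assigns to a sphere of areal radius $\tilde r$ the effective radius and volume
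\begin{equation}\label{R}
R=(4\pi)^{\frac{s-1}{2}}\Big(\frac{\tilde r}{L}\Big)^{s}L,\qquad \mathcal V=\frac{4\pi}{3}R^3 .
\end{equation}
On the horizon, $T=1/(2\pi R)$ and $S=\pi R^2/G$. The first law $T\,dS=-\mathcal V\,d\rho$ then integrates to $\rho=3/(8\pi GR^2)$, where the integration constant is included in the vacuum energy. Hence
\begin{equation}\label{F}
H^2+\frac{k}{a^2}=\frac{8\pi G}{3}\rho\,\Big(\frac{2GL^2\rho}{3}\Big)^{\frac3D-1}.
\end{equation}
Ref.~\cite{JJSM} displays the last exponent as $D/3-1$, but the Hubble function fitted there is the one implied by Eq.~(\ref{F}).

A comoving region has $\mathcal V\propto a^D$. Each non-interacting component obeys $d(\rho_i\mathcal V)+p_i\,d\mathcal V=0$, that is,
\begin{equation}\label{C}
\dot\rho_i+DH(\rho_i+p_i)=0 .
\end{equation}
Both Refs.~\cite{JJSM} and \cite{JMJ} apply this equation separately to every component, including radiation with $p=\rho/3$. We adopt the same postulate.

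To cover both redshift laws, let photon frequencies scale as $1/b$, where
\begin{equation}
b=a^{\beta}=\frac1{1+z},\qquad \epsilon=\frac{D}{3\beta}-1 ,
\end{equation}
and $\beta>0$. Propagation along null geodesics of the FLRW metric gives $\beta=1$, as in Ref.~\cite{JJSM}. Ref.~\cite{JMJ} has $\beta=s$.

Let $n$ be the occupation number of free isotropic photons, as a function of the constant label $\nu b$. The photons in any interval $q_1<\nu b<q_2$ form a non-interacting perfect fluid with $p=\rho/3$. Its density is proportional to $b^{-4}\int_{q_1}^{q_2}q^3n\,dq$, and by Eq.~(\ref{C}) it scales as $a^{-4s}=b^{-4(1+\epsilon)}$. Since the interval is arbitrary,
\begin{equation}\label{kin}
\frac{\partial n}{\partial\ln b}\Big|_{\nu b}=-4\epsilon\,n .
\end{equation}
The same result follows if Eq.~(\ref{C}) is imposed only on the total radiation, provided that it holds for every spectrum and that the spectrum evolves linearly under the given redshift law. Indeed, the total may then consist of a single interval.

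A spectrum that is Planckian at $b=b_i$ therefore becomes
\begin{equation}\label{grey}
n=e^{-\tau}n_P(x),\qquad \tau=4\epsilon\ln\frac{b}{b_i},
\end{equation}
where $n_P=1/(e^x-1)$, $x=2\pi\nu/T_\gamma$ and $T_\gamma\propto1/b$. For $\tau\neq0$ this is not a black body at any temperature: the slope of the Wien tail would fix the temperature to be $T_\gamma$, and its amplitude would then require $\tau=0$. For $D=2$ and $\beta=1$, the factor $e^{-\tau}$ acquired since last scattering is $1090^{4/3}\simeq10^4$.

Equation (\ref{grey}) also has a thermodynamic consequence. The radiation entropy in a comoving region is
\begin{equation}
\mathcal S\propto\mathcal V\int_0^\infty\nu^2\big[(1+n)\ln(1+n)-n\ln n\big]d\nu .
\end{equation}
The integrand is strictly concave in $n$. At fixed $\rho$, the Planck spectrum is thus the unique maximiser, and its entropy is a constant times $\rho^{3/4}\mathcal V$. By Eq.~(\ref{C}), $\rho^{3/4}\mathcal V$ does not change. The maximum is attained at $b_i$ and is not attained afterwards, so that
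\begin{equation}\label{second}
\mathcal S(b)<\mathcal S(b_i)\quad\text{for all } b>b_i,\quad\text{unless } D=3\beta .
\end{equation}
Homogeneity excludes any net heat flow into the region. Equation (\ref{second}) is therefore a violation of the ordinary second law, for either sign of $\epsilon$.

The second law thus leaves two possibilities: either $\beta=1$ and $D=3$ exactly, or the redshift is rescaled with $\beta=D/3$. The observational limits below do not rely on this argument.

\section{Thermal history of a fractal FLRW universe}\label{sec3}

We first take $\beta=1$, so that $\epsilon=(D-3)/3$. Before recombination, the usual collision terms are added to Eq.~(\ref{kin}). The heat capacity of the plasma is about $10^{-9}$ of that of the photons, so Compton scattering conserves photon energy as well as photon number.

We begin by checking that linear theory suffices. Let $N_\gamma$ be the photon number density and put $\Xi=\ln(\rho_\gamma^3/N_\gamma^4)$, with the additive constant chosen so that $\Xi=0$ for a black body. Redshifting and Compton scattering leave $\Xi$ unchanged, while Eq.~(\ref{kin}) gives exactly $d\Xi/d\ln a=4\epsilon$.

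Double Compton scattering and bremsstrahlung change the photon number appreciably only at early times, when the spectrum has Bose--Einstein form. They drive its chemical potential, and hence $\Xi$, towards zero. Starting from equilibrium, $\Xi$ therefore keeps the sign of $\epsilon$, and today $|\Xi|\geq4|\epsilon|\ln10^3$. We take as an observational premise that the present spectrum is close to a black body, $|\Xi|\leq10^{-2}$. It follows that $|\epsilon|<4\times10^{-4}$.

Now write $n=n_P-w\phi$, where $w=n_P(1+n_P)$ and $\phi(x)$ is small. A constant $\phi$ is a chemical potential, and $\phi\propto x$ is a temperature shift. Equation (\ref{kin}) adds the source $4\epsilon g$ to $\partial\phi/\partial\ln a$, where
\begin{equation}
g(x)=1-e^{-x}.
\end{equation}
Compton scattering is described by the Kompaneets equation \cite{Komp},
\begin{equation}
\partial_yn=x^{-2}\partial_x\Big[x^4\Big(\frac{T_e}{T_\gamma}\partial_xn+n+n^2\Big)\Big],
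\end{equation}
with $dy=\sigma_Tn_e(T_\gamma/m_e)\,dt$. To first order, the expression in round brackets equals $-w(\phi'+T_e/T_\gamma-1)$. Energy conservation fixes $T_e/T_\gamma-1=-\overline{\phi'}$, where the bar is the mean with weight $x^4w$. Thus $\partial_y\phi=-\mathcal K\phi$, with
\begin{equation}
\mathcal K\phi=-\frac1{x^2w}\,\partial_x\big[x^4w(\phi'-\overline{\phi'})\big].
\end{equation}

Introduce the inner product $\langle f,\phi\rangle=\int_0^\infty x^2wf\phi\,dx$. With no photon flux through the endpoints, integration by parts gives
\begin{equation}\label{form}
\langle f,\mathcal K\phi\rangle=\int_0^\infty x^4w\,(f'-\overline{f'})(\phi'-\overline{\phi'})\,dx .
\end{equation}
This form defines $\mathcal K$ as a non-negative self-adjoint operator, whose kernel is spanned by $1$ and $x$. Let $P$ be the orthogonal projection on the kernel, and write $f_\perp=f-Pf$.

The operator $\mathcal K$ does not depend on time. The distortion observed today is therefore
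\begin{equation}\label{duh}
\phi_0=4\epsilon\int \mathcal J(z)\,e^{-y(z)\mathcal K}g\;d\ln(1+z),
\end{equation}
up to a temperature shift, where $y(z)$ is accumulated between redshift $z$ and the present. Photon production enters through the standard approximation for the surviving fraction \cite{HuSilk,Chluba15},
\begin{equation}\label{J}
\mathcal J(z)\simeq\exp\big[-(z/z_{\rm th})^{5/2}\big],\qquad z_{\rm th}\simeq2\times10^6 .
\end{equation}
For $z<10^5$, $\mathcal J$ differs from one by at most a few per cent at the upper end, and negligibly at lower redshift.

A linear measurement of the spectrum is a functional $\ell(\phi)=\langle h,\phi\rangle$. We need its response $\mathcal R(y)=\ell(e^{-y\mathcal K}g)$ for all $y\geq0$. Since $e^{-y\mathcal K}$ is the identity on the kernel,
\begin{equation}
\mathcal R(y)=\frac{\ell(g)+\ell(Pg)}2+\big\langle h_\perp,\big(e^{-y\mathcal K}-\tfrac12\big)g_\perp\big\rangle .
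\end{equation}
The spectrum of $e^{-y\mathcal K}$ lies in $[0,1]$, so the operator in the last term has norm at most $1/2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{I1}
\Big|\mathcal R(y)-\frac{\ell(g)+\ell(Pg)}2\Big|\leq\frac12\|h_\perp\|\,\|g_\perp\| .
\end{equation}
For small $y$, we use $(1-e^{-u})^2=(\int_0^ue^{-v}dv)^2\leq u/2$ for $u\geq0$. By the spectral theorem, $\|(1-e^{-y\mathcal K})g\|^2\leq y\langle g,\mathcal Kg\rangle/2$. This vector is orthogonal to the kernel, and so
\begin{equation}\label{I2}
|\mathcal R(y)-\ell(g)|\leq\|h_\perp\|\sqrt{y\,\langle g,\mathcal Kg\rangle/2}\, .
\end{equation}

The constants follow from $w=\sum_{m\geq1}me^{-mx}$. Writing $\zeta_j=\zeta(j)$,
\begin{equation}\label{gram}
\begin{gathered}
\langle1,1\rangle=2\zeta_2,\quad\langle1,x\rangle=6\zeta_3,\quad\langle x,x\rangle=24\zeta_4,\\
\langle g,1\rangle=2\zeta_3,\quad\langle g,x\rangle=6\zeta_4,\quad\langle g,g\rangle=2 .
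\end{gathered}
\end{equation}
Also, $\int x^4wg'dx=24(\zeta_4-\zeta_5)$ and $\int x^4wg'^2dx=24(1+\zeta_4-2\zeta_5)$. Consequently,
\begin{equation}\label{const}
\begin{gathered}
Pg=0.4669+0.1204\,x,\qquad\|g_\perp\|^2=0.0959,\\
\langle g,\mathcal Kg\rangle=24\,(1-\zeta_5^2/\zeta_4)=0.1575 .
\end{gathered}
\end{equation}
The constant term of $Pg$ agrees with the familiar formula $\mu=1.401(\Delta\rho_\gamma/\rho_\gamma-\frac43\Delta N_\gamma/N_\gamma)$ \cite{HuSilk}.

We also need an upper bound on $y(z)$. For $D=3$, full ionisation gives $n_e\leq2.21\times10^{-7}(1+z)^3\,{\rm cm}^{-3}$, and radiation alone gives $H\geq2.09\times10^{-20}(1+z)^2\,{\rm s}^{-1}$. With $T_\gamma/m_e=4.60\times10^{-10}(1+z)$, integration yields $y\leq4.9\times10^{-11}(1+z)^2$.

For any $L$ between the Planck length and $H_0^{-1}$, we have $|\ln(2GL^2\rho/3)|<284$ at $z\leq10^5$. As $|\epsilon|<4\times10^{-4}$, the last factor in Eq.~(\ref{F}) changes $H$ by less than 6\%. The modified dilution of the densities changes $n_e/H$ by less than 3\%. Hence
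\begin{equation}\label{y}
y(z)\leq5.5\times10^{-11}(1+z)^2\qquad(z\leq10^5).
\end{equation}

We turn to the rescaled redshift, $\beta=s$, with $L=\sqrt G$ as in Ref.~\cite{JMJ}. There is now no distortion. In terms of $H_b=\dot b/b=sH$, Eq.~(\ref{C}) is the ordinary continuity equation, and the flat Friedmann equation reads
\begin{equation}\label{Geff}
H_b^2=\frac{8\pi G}{3}\,\mathcal G\rho,\qquad\mathcal G=s^2\Big(\frac{3}{2G^2\rho}\Big)^{1-\frac1s}.
\end{equation}
Nucleosynthesis therefore proceeds in the standard way with $G$ replaced by $\mathcal GG$.

The relevant temperatures run from 3 MeV, where $\rho\simeq286\,{\rm MeV}^4$, to 0.03 MeV, where $\rho\simeq9\times10^{-7}\,{\rm MeV}^4$. With $G^{-1/2}=1.221\times10^{22}$ MeV, the quantity $\ln[3/(2G^2\rho)]$ rises from 198.2 to 217.8 over this range. For $d\geq2$, and to first order in $s-1=(d-2)/2$,
\begin{equation}\label{range}
100\,(d-2)\leq\ln\mathcal G\leq110\,(d-2).
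\end{equation}
Thus $\ln\mathcal G$ is constant to within 5\% of its mean. Larger values of $d$ only increase it.

Replacing $\mathcal G$ by its smallest value is conservative. The neutron fraction obeys $dX_n/d\ln b=-\Gamma(X_n-X_{\rm eq})/H_b$, where $\Gamma$ is the total weak rate. The equilibrium value $X_{\rm eq}$ decreases with time, so $X_n\geq X_{\rm eq}$. For two expansion rates $H_1\geq H_2$, the difference $u=X_{n,1}-X_{n,2}$ satisfies
\begin{equation}
\frac{du}{d\ln b}=-\frac{\Gamma u}{H_1}+\Gamma\Big(\frac1{H_2}-\frac1{H_1}\Big)(X_{n,2}-X_{\rm eq}).
\end{equation}
Since $u$ starts at zero and the last term is non-negative, $u\geq0$. The onset of nuclear burning depends much more weakly on the expansion rate, and we neglect the effect on it of the small spread in Eq.~(\ref{range}).

For a constant change in $G$, Fields et al.\ \cite{Fields} give the helium mass fraction as
\begin{equation}\label{Yfit}
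Y_p=0.24696\,\Big(\frac{\eta_{10}}{6.129}\Big)^{0.039}\Big(\frac{\tau_n}{879.4\,{\rm s}}\Big)^{0.73}\mathcal G^{0.35},
\end{equation}
for three neutrino species and standard nuclear rates. Here $\eta_{10}$ is $10^{10}$ times the baryon-to-photon ratio, and $\tau_n$ is the neutron lifetime. Combining this with Eq.~(\ref{range}), we find
\begin{equation}\label{Y}
\ln\big(Y_p/Y_p^{\rm std}\big)\geq35\,(d-2).
\end{equation}

Finally, consider the age of the flat model of Ref.~\cite{JJSM}. Let $f_i$ be the present energy fractions, let $p_i=\omega_i\rho_i$, and put $v_i=a^{-3(1+\omega_i)}$. Equations (\ref{F}) and (\ref{C}) give
\begin{equation}
\frac{H^2}{H_0^2}=M_s=\Big(\sum_if_iv_i^s\Big)^{1/s}.
\end{equation}
With $\pi_i=f_iv_i^s/\sum_jf_jv_j^s$, differentiation yields
\begin{equation}
\partial_s\ln M_s=\frac1{s^2}\sum_i\pi_i\ln\frac{\pi_i}{f_i}.
\end{equation}
The sum is a relative entropy, so it lies between $0$ and $\ln(1/f_{\min})$. Integrating from $1$ to $s$ bounds $H$ uniformly in $a$. At fixed $H_0$ and $f_i$, the age $t_0=\int_0^1da/(aH)$ therefore decreases with $D$ and satisfies
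\begin{equation}\label{age}
\Big|\ln\frac{t_0(D)}{t_0(3)}\Big|\leq\frac12\Big|1-\frac3D\Big|\ln\frac1{f_{\min}} .
\end{equation}

\section{Comparison with data}\label{sec4}

Fixsen et al.\ \cite{Fixsen} tabulate the residuals of the FIRAS monopole from a black body, together with their errors and a Galactic spectrum. The channels lie at wavenumbers $0.4538\,j\ {\rm cm}^{-1}$, with $j=5,\dots,47$. For $T_0=2.725$ K their spacing is $\Delta x=0.2396$. We use three bands of ten channels each, listed in Table \ref{tab1}.

\begin{table*}[t]
\centering\small
\begin{tabular}{|c|c|l|l|r|r|r|}
\hline
Band & $j$ & Residuals $r_j$ & Errors $\sigma_j$ & $\sum r_j$ & $\sum\sigma_j^2$ & $\sum$ Galaxy\\
\hline
A & 5--14 & $5,9,15,4,19,-30,-30,-10,32,4$ & $14,19,25,23,22,21,18,18,16,14$ & $18$ & 3736 & 50\\
B & 18--27 & $8,8,-21,9,12,11,-29,-46,58,6$ & $10,11,12,14,16,18,22,22,23,23$ & $16$ & 3167 & 644\\
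C & 33--42 & $-12,-19,8,7,14,-33,6,26,-26,-6$ & $19,19,21,23,26,28,30,32,33,35$ & $-35$ & 7390 & 2883\\
\hline
\end{tabular}
\caption{FIRAS data from Table 4 of Ref.~\cite{Fixsen}. Intensities are in kJy/sr.}\label{tab1}
\end{table*}

\begin{table*}[t]
\centering\small
\begin{tabular}{|c|c|r|r|r|r|r|}
\hline
Band & Range of $x$ & Weight $c$ & Grey: $\int x^3n_P$ & Chemical potential: $\int x^3w$ & Temperature: $\int x^4w$ & Hot gas: $\int x^4w-[x^5w]$\\
\hline
A & 1.078--3.474 & $1$ & 2.9356 & 3.3398 & 7.7805 & $-7.784$\\
B & 4.193--6.589 & $-0.889$ & 1.7570 & 1.7691 & 9.1711 & $12.219$\\
C & 7.787--10.183 & $0.181$ & 0.2392 & 0.2393 & 2.0773 & $9.832$\\
\hline
\multicolumn{3}{|c|}{Weighted sum} & 1.417 & 1.810 & 0.003 & $-16.87$\\
\hline
\end{tabular}
\caption{Band integrals of the spectral templates. The band edges are $0.2396\,(j\pm\frac12)$. The integrals follow by expanding $n_P$ in powers of $e^{-x}$ and integrating by parts.}\label{tab2}
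\end{table*}

Our statistic is $X=\sum_jc_jr_j$, where $c_j$ takes the values $1$, $-0.889$ and $0.181$ in bands A, B and C, and vanishes elsewhere. These weights are fixed by two templates and do not depend on the residuals. They cancel a temperature shift (Table \ref{tab2}) and the Galactic spectrum (Table \ref{tab1}), each to better than $10^{-3}$ of its largest band sum. The observed value is
\begin{equation}
X=-2.6\ {\rm kJy/sr}.
\end{equation}

The covariance is $\sigma_i\sigma_jQ_{|i-j|}$, with $Q_0=1$. The coefficients listed in Section 3.3 of Ref.~\cite{Fixsen} satisfy $\sum_{m\geq1}|Q_m|=0.967$. By Gershgorin's theorem, no eigenvalue of the correlation matrix exceeds $2.934$. Therefore
\begin{equation}
{\rm Var}\,X\leq2.934\sum_jc_j^2\sigma_j^2=2.934\times6481\ ({\rm kJy/sr})^2,
\end{equation}
and we adopt $\sigma_X=140$ kJy/sr. As a check, this error would give 95\% limits $|\mu|<1.4\times10^{-4}$ and $|y|<1.5\times10^{-5}$ for the two usual distortions. The published limits, which include systematic errors, are $9\times10^{-5}$ and $1.5\times10^{-5}$ \cite{Fixsen}.

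A distortion $\phi$ changes the intensity by $-I_0x^3w\phi$, where $I_0/\Delta x=1126.5$ MJy/sr. We replace channel sums by band integrals, which is accurate to better than 1\% for the templates of Table \ref{tab2}. Then $\phi$ contributes $-X_g\,\ell(\phi)$ to $X$, where
\begin{equation}
h(x)=\frac{x\,c(x)}{1.417},\qquad X_g=1.596\times10^6\ {\rm kJy/sr}.
\end{equation}
Table \ref{tab2} gives $\ell(g)=1$, $\ell(1)=1.278$ and $\ell(x)=0.002$. It also gives $\|h\|^2=1.417^{-2}\sum c^2\int x^4w\,dx=7.519$. From Eqs.~(\ref{gram}) and (\ref{const}), we obtain
\begin{equation}
\|Ph\|^2=1.267,\quad\|h_\perp\|^2=6.252,\quad\ell(Pg)=0.597 .
\end{equation}
Inequalities (\ref{I1}) and (\ref{I2}) become
\begin{equation}\label{resp}
0.41\leq\mathcal R(y)\leq1.19,\qquad|\mathcal R(y)-1|\leq0.71\sqrt y .
\end{equation}
Thus at least 41\% of the signal survives any amount of Compton scattering. In particular, all epochs contribute with the same sign, and no cancellation between them is possible.

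By Eq.~(\ref{duh}), $\ell(\phi_0)=4\epsilon N$, where
\begin{equation}
N=\int\mathcal J(z)\,\mathcal R\big(y(z)\big)\,d\ln(1+z).
\end{equation}
For $1+z<10^5$, Eqs.~(\ref{y}) and (\ref{resp}) give $|\mathcal R-1|\leq5.3\times10^{-6}(1+z)$. This range contributes $11.51\pm0.53$ to $N$. At higher redshift, Eq.~(\ref{J}) gives $\int\mathcal J\,d\ln z\simeq\ln20-\frac25\gamma_E=2.76$, where $\gamma_E$ is Euler's constant. This range contributes between $1.13$ and $3.29$. Hence
\begin{equation}\label{N}
12<N<15.4 .
\end{equation}
The form of $\mathcal J$ matters little: its positivity at $z>10^5$ already gives $N>10.9$.

Hot gas at low redshift adds a distortion with predicted amplitude $y_{\rm gas}\simeq1.8\times10^{-6}$ \cite{Hill}. We allow $0\leq y_{\rm gas}\leq3\times10^{-6}$, which by Table \ref{tab2} shifts $X$ by an amount between $-57$ and $0$ kJy/sr. The other standard distortions, of order $10^{-8}$, are negligible, and we assume no further exotic source. With $1.96\,\sigma_X=274$ kJy/sr, the 95\% interval for $4\epsilon NX_g$ is contained in $[-329,277]$ kJy/sr. Since $D-3=3\epsilon$,
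\begin{equation}\label{DN}
-1.55\times10^{-4}<(D-3)\,N<1.31\times10^{-4}.
\end{equation}
Using Eq.~(\ref{N}), we arrive at our main constraint,
\begin{equation}\label{main}
-1.3\times10^{-5}<D-3<1.1\times10^{-5}\qquad(95\%).
\end{equation}
It uses no distance measurement, and it is insensitive to the grid size, the curvature and the dark energy.

The conclusion is stable under two natural changes of interpretation. First, suppose that the fractal law holds only for $z<2.36$, the range fitted in Ref.~\cite{JJSM}. Then $N=\ln3.36$, and Eq.~(\ref{DN}) still gives $|D-3|<1.3\times10^{-4}$. Second, suppose that the measured density is the energy $\rho\mathcal V$ divided by the metric volume. Then $4\epsilon$ becomes $\epsilon$ in Eq.~(\ref{kin}), and Eq.~(\ref{main}) weakens only by a factor of four.

We now insert Eq.~(\ref{main}) into Eq.~(\ref{age}). For dust and a cosmological constant, with $f_{\min}\geq0.25$, the fractional change in the age is at most $3.1\times10^{-6}$, or about $4\times10^4$ yr. If radiation is included, with $f_{\min}\geq5\times10^{-5}$, the bound is $3\times10^5$ yr. The fractal dimension therefore cannot supply the additional $0.1$--$0.2$ Gyr found in Ref.~\cite{JJSM}.

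For the rescaled redshift we use Eq.~(\ref{Y}). We take $\tau_n=878.4$ s and $\eta_{10}=6.12$, and allow a 3\% error on $\eta_{10}$, several times its CMB uncertainty. With a further error of $0.0002$ from the rates, Eq.~(\ref{Yfit}) gives $Y_p^{\rm std}=0.2467\pm0.0004$. The measurement $Y_p=0.2458\pm0.0013$ \cite{LBT} then corresponds to
\begin{equation}
\ln\big(Y_p/Y_p^{\rm std}\big)=(-3.7\pm5.5)\times10^{-3}.
\end{equation}
Taking equality in Eq.~(\ref{Y}), we obtain a Gaussian likelihood with $d-2=(-1.0\pm1.6)\times10^{-4}$. We impose the flat prior $d\geq2$ of Ref.~\cite{JMJ}. The boundary is $0.66\sigma$ above the mean, and the 95\% point of the truncated distribution is a further $1.57\sigma$ above the boundary. Hence
\begin{equation}\label{bbn}
d-2<2.5\times10^{-4},\qquad D-3<3.8\times10^{-4}\qquad(95\%).
\end{equation}
The older value $Y_p=0.2448\pm0.0033$ \cite{Aver}, which is the one adopted in Ref.~\cite{JMJ}, gives $d-2<6.3\times10^{-4}$ by the same steps. Even this 95\% limit lies below $1.0\times10^{-3}$, the upper end of the 68\% interval obtained there.

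One could also keep $\beta=1$ and impose a Planck spectrum with temperature proportional to $a^{-s}$, as in adiabatic photon creation \cite{Lima}. The rate $4\epsilon$ in Eq.~(\ref{kin}) must then be replaced by $\epsilon x/(1-e^{-x})$, which depends on the temperature of the remaining radiation. Separate frequency intervals no longer obey Eq.~(\ref{C}), and Eq.~(\ref{main}) does not apply. However, the temperature and the densities evolve exactly as for $\beta=s$. Equation (\ref{bbn}) therefore covers this case too when $L=\sqrt G$.

Table \ref{tab3} summarises the comparison. The limit (\ref{main}) is more than a hundred times smaller than the upper end of the interval in Ref.~\cite{JMJ}, but it concerns the original redshift law. For the model actually fitted in Ref.~\cite{JMJ}, the appropriate comparison is with Eq.~(\ref{bbn}).

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
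\hline
 & Earlier work & This work (95\%)\\
\hline
$1+z=1/a$, & $D=2.00^{+0.67}_{-0.61}$ & $|D-3|$\\
$L$ free & Ref.~\cite{JJSM} & $<1.3\times10^{-5}$\\
\hline
$1+z=a^{-D/3}$, & $D-3=6^{+9}_{-4.5}\times10^{-4}$ & $D-3$\\
$L=\sqrt G$, $D\geq3$ & Ref.~\cite{JMJ} (68\%) & $<3.8\times10^{-4}$\\
\hline
\end{tabular}
\caption{Constraints on the fractal dimension for the two redshift laws.}\label{tab3}
\end{table}

\section{Conclusions}\label{sec5}

The fractal continuity equation governs radiation as well as dust, and the thermal history of that radiation measures the fractal dimension more precisely than the distance data used so far. Our findings are the following.
\begin{itemize}
\item Unless $1+z=a^{-D/3}$, free black-body radiation becomes grey and loses entropy. With the metric redshift, the second law requires $D=3$.
\item Compton scattering preserves at least 41\% of the signal in our FIRAS statistic. The data give $|D-3|<1.3\times10^{-5}$, which excludes $D=2$.
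\item In that model, the fractal correction to the age of the Universe is at most $3\times10^5$ yr.
\item With the rescaled redshift and a Planck-sized grid, helium gives $d-2<2.5\times10^{-4}$, improving on the previous constraint under the same model and prior.
\end{itemize}

These results have a definite scope. The spectral limit concerns the continuity equation (\ref{C}), so it does not constrain models that alter only the horizon entropy, such as that of Ref.~\cite{Coker}, or that exempt radiation from the fractal law. The helium limit relies on $L=\sqrt G$ and weakens logarithmically for a coarser grid. Our FIRAS error is also an upper bound, and a fit with the full covariance and an updated foreground model should tighten Eq.~(\ref{main}). Inequalities (\ref{I1}) and (\ref{I2}) hold for any bounded linear statistic, and can be applied unchanged to such a fit or to a future spectrometer.

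\begin{thebibliography}{99}
\bibitem{Jacobson} T. Jacobson, Phys. Rev. Lett. 75 (1995) 1260.
\bibitem{CaiKim} R.-G. Cai, S. P. Kim, JHEP 02 (2005) 050.
\bibitem{BH} S. Jalalzadeh, F. R. da Silva, P. V. Moniz, Eur. Phys. J. C 81 (2021) 632.
\bibitem{Coker} Z. \c{C}oker, \"O. \"Okc\"u, E. Aydiner, Modified Friedmann equations from fractional entropy, arXiv:2308.10212.
\bibitem{Junior} P. F. da Silva J\'unior, E. W. de Oliveira Costa, S. Jalalzadeh, Emergence of fractal cosmic space from fractional quantum gravity, arXiv:2309.12478.
\bibitem{JJSM} R. Jalalzadeh, S. Jalalzadeh, A. Sayahian Jahromi, H. Moradpour, Friedmann equations of the fractal apparent horizon, arXiv:2404.06986.
\bibitem{JMJ} R. Jalalzadeh, H. Moradpour, S. Jalalzadeh, Observational constraints on emergent fractional fractal cosmology, arXiv:2607.26084.
\bibitem{Freese} K. Freese, F. C. Adams, J. A. Frieman, E. Mottola, Nucl. Phys. B 287 (1987) 797.
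\bibitem{Lima} J. A. S. Lima, Phys. Rev. D 54 (1996) 2571.
\bibitem{Chluba14} J. Chluba, Mon. Not. R. Astron. Soc. 443 (2014) 1881, arXiv:1405.1277.
\bibitem{Izaurieta} F. Izaurieta, S. Lepe, C. Quinzacara, arXiv:2611.08422.
\bibitem{Ellis} G. F. R. Ellis, R. Poltis, J.-P. Uzan, A. Weltman, Phys. Rev. D 87 (2013) 103530, arXiv:1301.1312.
\bibitem{Caruso} F. Caruso, V. Oguri, Astrophys. J. 694 (2009) 151.
\bibitem{Araujo} A. A. Ara\'ujo Filho, arXiv:2605.16424.
\bibitem{Barrow} J. D. Barrow, S. Basilakos, E. N. Saridakis, Phys. Lett. B 815 (2021) 136134.
\bibitem{Komp} A. S. Kompaneets, Sov. Phys. JETP 4 (1957) 730.
\bibitem{HuSilk} W. Hu, J. Silk, Phys. Rev. D 48 (1993) 485.
\bibitem{Chluba15} J. Chluba, Mon. Not. R. Astron. Soc. 454 (2015) 4182.
\bibitem{Fields} B. D. Fields, K. A. Olive, T.-H. Yeh, C. Young, JCAP 03 (2020) 010, arXiv:1912.01132.
\bibitem{Fixsen} D. J. Fixsen et al., Astrophys. J. 473 (1996) 576, arXiv:astro-ph/9605054.
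\bibitem{Hill} J. C. Hill et al., Phys. Rev. Lett. 115 (2015) 261301.
\bibitem{LBT} E. Aver et al., The LBT $Y_p$ Project IV: a new value of the primordial helium abundance, arXiv:2601.22238.
\bibitem{Aver} E. Aver et al., Mon. Not. R. Astron. Soc. 510 (2022) 373.
\end{thebibliography}

\end{document}
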